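\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\tw}{tw}

\title[Mapping classes not detected by quasi-homomorphisms]{Torsion lengths of mapping classes\\ not detected by quasi-homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if all homogeneous quasi-homomorphisms vanish on a mapping class of a closed surface of genus $h\geq 2$, then every power of this class is a product of at most $C(\log h)^9$ torsion elements, where $C$ is an absolute constant. For $h\geq 3$ the same bound holds for involutions and for commutators. We also find, in every genus, primitive elements with no non-trivial power conjugate to its inverse, all of whose powers are products of two torsion elements.
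\end{abstract}

\maketitle

The starting point of this paper is a theorem of Endo and Kotschick. It shows that the separation theorem of Polterovich and Rudnick~\cite{PR} for $SL_2(\Z)$ does not extend to the mapping class group $\Mod(\Sigma)$ of a closed oriented surface $\Sigma$ of genus $h\geq 2$:

\begin{thm}[\cite{EK}]\label{t:EK}
There is a primitive element $g\in\Mod(\Sigma)$ of infinite order whose powers have bounded torsion lengths, although no $g^k$ with $k\neq 0$ is conjugate to its inverse.
\end{thm}

The powers of $g$ having bounded torsion lengths forces all homogeneous quasi-homomorphisms to vanish on $g$, see~\cite{Ko}. The element constructed in~\cite{EK} is a root of a multitwist whose powers are products of four involutions, and of two commutators.

Bestvina, Bromberg and Fujiwara~\cite{BBF} later found all the elements that quasi-homomorphisms fail to detect. Any $g$ has a power which is a commuting product of \emph{pure components} $g_i$. Each of these is a power of a Dehn twist, or is pseudo-Anosov on a connected subsurface and fixes the prongs at the boundary without twisting. A component is \emph{chiral} if none of its non-trivial powers is conjugate to its inverse. Two chiral components are \emph{equivalent} if they have conjugate non-trivial powers. An equivalence class is \emph{essential} if $\sum 1/m_i\neq 0$, where the $m_i\neq 0$ are chosen so that the powers $g_i^{m_i}$ of its members are all conjugate.

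\begin{thm}[\cite{BBF}]\label{t:BBF}
All homogeneous quasi-homomorphisms vanish on $g\in\Mod(\Sigma)$ if and only if no equivalence class of chiral components of $g$ is essential.
\end{thm}

They also showed that in this case the powers of $g$ have bounded commutator lengths. Brandenbursky, Gal, K\c{e}dra and Marcinkowski~\cite{BGKM} extended this to every conjugation-invariant norm, including the torsion length. These arguments pass to a power of $g$ and deal with its components one at a time, and there can be $3h-3$ components. They say nothing about elements of finite order, whose commutator lengths were bounded in~\cite{Kor} by using the finiteness of the number of conjugacy classes.

Our main result is that the conclusion of Theorem~\ref{t:EK} about torsion lengths holds for all undetected elements with one bound, which grows only polylogarithmically with the genus.

\begin{thm}\label{t:main}
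There is an absolute constant $C$ such that, for every $h\geq 2$ and every $g\in\Mod(\Sigma)$, the following are equivalent:
\begin{enumerate}
\item all homogeneous quasi-homomorphisms vanish on $g$;
\item every power of $g$ is a product of at most $C(\log h)^9$ torsion elements.
\end{enumerate}
If these conditions hold and $h\geq 3$, then every power of $g$ is a product of at most $C(\log h)^9$ involutions, and also of at most $C(\log h)^9$ commutators.
\end{thm}

We do not know whether the dependence on $h$ can be removed altogether. For the existence statement of Theorem~\ref{t:EK}, however, we obtain the optimal constants:

\begin{thm}\label{t:sharp}
For every $h\geq 2$ there is a primitive element $g\in\Mod(\Sigma)$ such that, for all $k\neq 0$, the power $g^k$ is not conjugate to $g^{-k}$, but is a single commutator and a product of two torsion elements. It is also a product of three involutions if $h\geq 3$, and of four if $h=2$. None of these numbers can be lowered by another choice of $g$.
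\end{thm}

The reason for the logarithms in Theorem~\ref{t:main} is that operations in disjoint subsurfaces can be carried out simultaneously. Rafi and Tao~\cite{RT} used this to show that any two pants decompositions are related, up to homeomorphism, by $O(\log h)$ simultaneous Whitehead moves. We prove that a mapping class is short if it displaces some marking by few simultaneous moves (Lemma~\ref{l:loop}), and that periodic maps have this property (Lemma~\ref{l:per}). We then show that the factors of a product of disjointly supported classes can be conjugated independently at little cost (Lemma~\ref{l:move}). This uses the displacement technique of Burago, Ivanov and Polterovich~\cite{BIP}. It allows us to perform all the cancellations predicted by Theorem~\ref{t:BBF} at once, and without passing to a power.

\medskip

We begin with some conventions. Put $L=\log h$. All constants implied by $O(\cdot)$ are absolute. Homeomorphisms and embeddings preserve orientation, subsurfaces are compact and essential, and $\Mod(S)$ consists of classes fixing $\partial S$ pointwise. We refer to~\cite{FM} for standard facts.

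For $h\geq 3$ let $\|f\|$ be the least number of factors $[x,\iota]=x\iota x^{-1}\cdot\iota$, with $\iota$ an involution, needed to express $f\in\Mod(\Sigma)$. This is finite because $\Mod(\Sigma)$ is perfect and generated by involutions~\cite{MP}. For $h=2$ let $\|f\|$ be the torsion length, which is finite by~\cite{Mac}. We have to bound the conjugation-invariant norm $\|\cdot\|$.

A \emph{simple multitwist} is a product of Dehn twists with exponents $\pm1$ along disjoint non-isotopic curves, which may be boundary parallel. For $f\in\Mod(S)$ let $|f|$ be the least number of simple multitwists with product $f$. This norm is also conjugation-invariant.

A \emph{marking} of a connected surface $S$ with $\chi(S)<0$ is a pants decomposition together with \emph{seams}. The seams form an embedded one-manifold which meets each pair of pants in three arcs, one for each pair of cuffs. Markings are taken up to isotopy fixing $\partial S$. We allow three kinds of moves.
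\begin{itemize}
\item[(T)] Twist the seams through at most one full turn near each pants curve and each boundary component. Their endpoints on $\partial S$ may move.
\item[(W)] Choose four-holed spheres with disjoint interiors, each made of two pairs of pants. In each of them replace the middle curve by the other essential curve meeting the seams twice.
\item[(M)] Apply a simple multitwist.
\end{itemize}
Let $d(\mu,\mu')$ be the least number of moves leading from $\mu$ to $\mu'$. It is invariant under all homeomorphisms. For spanning arcs of an annulus we put $d(\alpha,\alpha')=|\tw(\alpha,\alpha')|$, where $\tw$ is the signed number of crossings.

Markings can be glued. Decompose $S$ into annuli around the curves of a multicurve and the complementary pieces. Given a marking of each piece and a spanning arc in each annulus, join the seams by arcs crossing the spanning arcs at most once. This defines a marking of $S$ up to $O(1)$ moves. As moves in different pieces can be made simultaneously, changing each of the data by distance at most $k$ changes the glued marking by distance $O(k+1)$.

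Rafi and Tao~\cite[Theorem~D]{RT} proved that any two connected trivalent graphs of rank $r$ with $p$ labelled ends are related by $O(\log(r+p))$ steps, each consisting of Whitehead moves on pairwise disjoint edges. Such a step on the dual graph of a marking is realized by a move (T) followed by a move (W). So for $S\subset\Sigma$ we have:
\begin{itemize}
\item[($\star$)] Any marking of $S$ can be changed by $O(L)$ moves (T) and (W) into one with a prescribed labelled dual graph. Hence, for any markings $\mu$ and $\mu'$ of $S$, there is an $x\in\Mod(S)$ with $d(x\mu,\mu')=O(L)$.
\end{itemize}

We now bound $|f|$ in terms of $d(\mu,f\mu)$, starting with planar surfaces.

\begin{lem}\label{l:planar}
Let $S$ be planar with at most $2h$ boundary components, and $f\in\Mod(S)$. If $f\mu$ arises from $\mu$ by $k$ moves {\rm (T)} and {\rm (W)}, then $|f|=O(kL^3)$.
\end{lem}

\begin{proof}
Identify $S$ with a disc with $n$ round holes along the real axis, so that the seams lie on the axis. After multiplying $k$ by a constant, we may assume that each move (T) consists of half twists along distinct curves. After each move we change the identification so as to keep the seams on the axis. A move (W) requires no change. A move (T) requires a product of half twists along disjoint round circles, where a half twist rotates the enclosed disc through $\pm\pi$. Thus $f$ is a product of at most $k$ framed braids of this kind.

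Reversing the sense of some of the half twists in one factor costs one simple multitwist. So we may assume that the outermost ones are positive, and that the signs alternate with the depth of nesting. Then each hole is turned through $0$ or $\pi$. Moreover, by induction on the depth, the underlying braid is a positive permutation braid, that is, a positive braid in which any two strands cross at most once. The total turning of the holes can be removed by $k$ simple multitwists. It remains to bound $|\cdot|$ for a pure braid which is a product of $k$ positive permutation braids, the holes being moved without turning.

For linear orders $X$ and $Y$ on $\{1,\ldots,n\}$, let $(X,Y)$ denote the set of configurations of $n$ labelled points in $\R^2$ whose first and second coordinates are ordered by $X$ and $Y$. This set is convex, and so are the sets on which only one of the orders is prescribed. Hence there are paths $(X,Y)\to(X',Y)$ and $(X,Y)\to(X,Y')$ which are canonical up to homotopy. Call the loop
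$$
(X,Y)\to(X',Y)\to(X',Y')\to(X,Y')\to(X,Y)
$$
the \emph{rectangle} $[X,X';Y,Y']$. Rectangles can be subdivided by inserting arbitrary intermediate orders. The positive permutation braid from $X$ to $X'$ is the path $(X,X)\to(X',X)\to(X',X')$. If our braid passes through the orders $X_0,\ldots,X_k=X_0$, it is therefore a product of conjugates of the rectangles $[X_i,X_{i+1};X_i,X_0]$. We show that every rectangle has length $O(L^3)$.

Given a colouring of the points in red and blue, say that two orders differ by a \emph{shuffle} if they agree on each colour. Sorting by binary digits connects any two orders by $O(L)$ shuffles, for varying colourings. So it suffices to prove the bound $O(L^2)$ when $X$ and $X'$ differ by a shuffle. Let $Y_*$ and $Y'_*$ be the shuffles of $Y$ and $Y'$ in which all red points come first. The rectangle $[X,X';Y_*,Y'_*]$ is trivial. Indeed, it lies in the convex set of configurations in which all red points are below all blue ones, and each colour has its given horizontal order. We are left with two rectangles in which both changes of order are shuffles for the same colouring.

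An \emph{exchange} interchanges the two members of each of several disjoint pairs of adjacent intervals, one red and one blue. A shuffle is a product of $O(L)$ exchanges: to bring the red points to the front, do so in both halves simultaneously, and then interchange the two middle intervals. We thus obtain $O(L^2)$ rectangles in which both changes are exchanges.

For such a rectangle, give each pair of intervals, and each remaining point, its own vertical or horizontal strip. Each point stays in one cell of the resulting grid. Within a cell the red points move rigidly in one box, and the blue points in another. The boxes remain disjoint, being separated in the coordinate that is not changing. If both are non-empty they go once around each other. This contributes $(t_ct_a^{-1}t_b^{-1})^{\pm1}$, where $a$ and $b$ surround the boxes and $c$ surrounds both. The other cells contribute nothing. So the rectangle is a simple multitwist.
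\end{proof}

To pass to closed surfaces we need to compare spanning trees. Call two spanning trees of a graph \emph{adjacent} if, after their common edges are contracted, the remaining edges $e_i$ of the first can be matched with the remaining edges $e_i'$ of the second so that $e_i$ and $e_i'$ have the same endpoints.

\begin{lem}\label{l:tree}
Any two spanning trees $T$, $T'$ of a graph with at most $2h$ vertices are connected by a sequence of $O(L^3)$ spanning trees in which consecutive ones are adjacent.
\end{lem}

\begin{proof}
Consider first subtrees $U\subset K\subset T$, and a set $X$ of vertices of $K\setminus U$, each joined to $U$ by a chosen edge outside $T$. We claim that all the chosen edges can be brought into the tree in $O(L)$ steps, which take place on the vertices of $K$. Contract $U$ to a root $r$. For each vertex not in $X$, contract the edge of $K$ leading from it towards $r$. Now every vertex other than $r$ has a chosen edge to $r$. In each component of $K\setminus r$ take a centroid $z$, that is, a vertex whose removal leaves components of at most half the size. Replace the edge leading from $z$ towards $r$ by the chosen edge of $z$. Doing this in all components is a single step. Contracting the new edges halves the sizes of the components, and the claim follows.

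For the lemma, contract the common edges of $T$ and $T'$, leaving $n\geq 2$ vertices. Orient $T'$ towards a root, so that its edges have distinct tails. Remove a centroid from $T$, then one from each remaining component, and so on. This gives $O(L)$ generations, each consisting of disjoint subtrees. Assign each edge of $T'$ to the last subtree containing both its ends. Some generation receives at least $n/O(L)$ edges.

Let $K$ be a subtree of this generation, with centroid $z$, which receives $m\geq 1$ edges. Let $U$ consist of $z$ and a random collection of components of $K\setminus z$, each taken with probability $1/2$. An edge assigned to $K$ whose tail is not $z$ has its head in $U$ and its tail outside $U$ with probability at least $1/4$. So for some $U$ the claim applies to at least $(m-1)/4$ edges. It also applies, for suitable $U$, to any single assigned edge, and so in all cases to at least $m/5$ edges.

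Treating all subtrees of the generation simultaneously, we gain $n/O(L)$ edges of $T'$ in $O(L)$ steps. After $O(L^2)$ repetitions the two trees agree.
\end{proof}

\begin{lem}\label{l:loop}
For every $f\in\Mod(\Sigma)$ and every marking $\mu$ we have $|f|=O\big((d(\mu,f\mu)+1)L^7\big)$.
\end{lem}

\begin{proof}
Let $k=d(\mu,f\mu)$. The moves (M) can be postponed to the end. At the cost of $k$ simple multitwists we may therefore assume that only (T) and (W) occur.

A \emph{cut system} of a marking is an ordered set $A$ of $h$ oriented pants curves with connected complement. The other pants curves form a spanning tree of the dual graph. Write $(\mu,A)\sim_m(\mu',A')$ if there is an $x$ with $|x|\leq m$ and $xA'=A$, such that $x\mu'$ arises from $\mu$ by at most $m$ moves (T) and (W) retaining the curves of $A$. These relations can be composed, and the indices add up.

We claim that $(\mu,A)\sim_{O(L)}(\mu,A')$ if the spanning trees of $A$ and $A'$ are equal or adjacent. If they are equal, $A$ and $A'$ differ by a signed permutation. This is a product of a change of signs and two products of disjoint transpositions, which we treat separately. Applying ($\star$) to $\Sigma$ cut along $A$, we reach a marking $\nu$ in which each curve of $A$ lies in a one-holed torus, and the tori to be transposed are attached to a common pair of pants. In each of the resulting subsurfaces of genus one or two, the required sign change or transposition is induced by a mapping class preserving the pants decomposition. There are only finitely many such marked subsurfaces up to homeomorphism. So these classes can be chosen such that their product $x$ has $|x|=O(1)$, and $x\nu$ differs from $\nu$ by $O(1)$ moves (T).

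If the trees are adjacent, the curves in just one of $A$, $A'$ come in pairs $a_i$, $a_i'$ joining the same two components of $\Sigma\setminus(A\cup A')$. Applying ($\star$) to these components, we reach a marking $\nu$ in which $a_i$ and $a_i'$ lie on a common pair of pants on either side. These two pairs of pants form a two-holed torus, which has a mapping class interchanging $a_i$ and $a_i'$. As before, the product $x$ of these classes has $|x|=O(1)$ and changes $\nu$ by $O(1)$ moves (T). It takes $A'$ to $A$ up to a signed permutation. This proves the claim.

By Lemma~\ref{l:tree}, $(\mu,A)\sim_{O(L^4)}(\mu,A')$ for any two cut systems of $\mu$. Each move retains some cut system, since the edges involved in a move (W) are disjoint and so extend to a spanning tree. Hence $(\mu,A)\sim_m(f\mu,fA)$ with $m=O((k+1)L^4)$. Thus there is an $x$ with $|x|\leq m$ such that $xf$ fixes each oriented curve of $A$, and $xf\mu$ arises from $\mu$ by $m$ moves retaining $A$. Cutting along $A$, we obtain a lift of $xf$ to a planar surface with $2h$ boundary components which changes the induced marking by $O(m)$ moves. Lemma~\ref{l:planar} gives $|xf|=O(mL^3)$.
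\end{proof}

Next we find markings adapted to periodic maps. The ordering used in the proof is modelled on the one that makes a unitary matrix five-diagonal~\cite{CMV}.

\begin{lem}\label{l:per}
Let $a$ be a homeomorphism of finite order of a connected surface $S$ with $\chi(S)<0$. Then $d(\mu,a\mu)=O(1)$ for some marking $\mu$ of $S$.
\end{lem}

\begin{proof}
Suppose first that $\partial S\neq\emptyset$. Lifting arcs from the quotient orbifold gives an $a$-invariant system $\RR$ of disjoint essential arcs cutting $S$ into discs. Order $\RR$ orbit by orbit, listing each orbit as
$$
e,\ ae,\ a^{-1}e,\ a^2e,\ a^{-2}e,\ \ldots\ .
$$
Interchanging the terms in positions $(1,2),(3,4),\ldots$ of every orbit gives a second order. Then interchanging those in positions $(2,3),(4,5),\ldots$ gives a third, which is the image of the first under $a$.

For each order, let $Y_k$ be nested regular neighbourhoods of the union of $\partial S$ and the first $k$ arcs. The curves $\partial Y_k$ cut $S$ into discs, annuli and pairs of pants, so the essential ones define a pants decomposition. We obtain pants decompositions $\PP_0$, $\PP_1$ and $\PP_2=a\PP_0$. Two consecutive orders have the same $Y_k$ for at least every other $k$. This gives the first of the following properties, and the second is clear.
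\begin{enumerate}
\item[(i)] The common curves of $\PP_i$ and $\PP_{i+1}$ cut $S$ into components with $\chi\geq-2$. A curve of $\PP_i$ meets a curve of $\PP_{i+1}$ at most four times.
\item[(ii)] Each member of $\RR$ has bounded intersection number with every other member, and with every curve of every $\PP_i$. Each essential or boundary curve crosses some member of $\RR$ essentially.
\end{enumerate}

Two curves or arcs crossing a curve $c$ essentially have a relative twisting number about $c$, computed in the annular cover. Up to bounded errors it is additive and is bounded by their intersection number, see~\cite[Section~2.4]{MM}. For each pants curve $c$ of a marking, choose a \emph{transversal}: a curve in the adjacent pairs of pants which crosses $c$ essentially, and meets $c$ and the seams boundedly often. For $c\subset\partial S$ use an arc instead. Call the marking \emph{balanced} if, for every $c$, the transversal has bounded twisting about $c$ relative to the members of $\RR$ crossing $c$. By (ii) it suffices to check one member. Two balanced markings with the same pants curves differ by $O(1)$ moves (T).

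By twisting the seams we find a balanced marking $\mu_0$ with pants curves $\PP_0$. By (i) and (ii), the curves of $\PP_1$ have bounded intersection and twisting coordinates with respect to $\mu_0$. So a component from (i), together with the restrictions of $\mu_0$ and $\PP_1$, belongs to a fixed finite list up to homeomorphism. For each entry of the list choose seams for $\PP_1$ with the same endpoints. This produces a marking $\mu_1$ with pants curves $\PP_1$ and $d(\mu_0,\mu_1)=O(1)$.

The marking $\mu_1$ is balanced. At a common curve, the old and the new transversal have bounded intersection number. A new curve is crossed by a curve of $\PP_0$, and this has bounded intersection number with the new transversal and with the members of $\RR$. Repeating the step gives a balanced marking $\mu_2$ with pants curves $\PP_2$ and $d(\mu_0,\mu_2)=O(1)$. As $a\mu_0$ is also balanced, $d(\mu_2,a\mu_0)=O(1)$.

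Now let $S$ be closed. If $a$ preserves a multicurve, decompose $S$ along invariant annuli around it. In each orbit of pieces, apply the case just proved to the first return map of one piece. In each orbit of annuli, choose a spanning arc of one annulus. Its return map has finite order, so moves the arc a bounded distance. Transport these data by $a$ and glue.

Otherwise the quotient is a sphere with three cone points. Take a simple loop based at one of them and separating the other two. Its preimage is a graph cutting $S$ into discs, with vertices $v_i=a^iv_0$ for $i\in\Z/m$, and with edges $a^ie$ joining $v_i$ to $v_{i+s}$ for some $s$. The graph is connected, so $s$ generates $\Z/m$. Order the edges in the three ways described above. In each order the first $m-1$ edges are consecutive translates of $e$, and so form a spanning tree. These trees differ by at most one edge.

Define $Y_k$ using the vertices in place of $\partial S$. Then (i) holds as before. Let $\RR$ consist of the boundary curves of the regular neighbourhoods of one of the trees together with one or two further edges. The bounds in (ii) hold because each of these curves is the boundary of a subgraph having at most three edges outside any one of the trees. Suppose an essential curve $c$ crossed none of the members of $\RR$ coming from a given tree. Then $c$ could be isotoped off each of the corresponding neighbourhoods. Any two of the generators of $\pi_1(S)$ given by the edges would have a common fixed point in the Bass--Serre tree of $c$. Then all of them would, which is impossible. So (ii) holds, and the argument above applies.
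\end{proof}

We now turn to the norm $\|\cdot\|$, and recall two observations from~\cite{BIP}. Let $h\geq 3$, and let $R\subset\Sigma$ have genus $\lfloor h/2\rfloor$ and one boundary component. Some involution $\iota$ moves the interior of $R$ off itself. For $x,y\in\Mod(R)$ we have $[x,y]=[[x,\iota],y]$, and so
\begin{equation}\label{e:comm}
\|[x,y]\|\leq 2 \ .
\end{equation}
Next let $\sigma\in\Mod(R)$, let $Z,\sigma Z,\ldots,\sigma^mZ$ be disjoint subsurfaces of $R$, and let $u_0,\ldots,u_{m-1}\in\Mod(Z)$. Putting $w=\prod_{j<m}\sigma^j(u_0\cdots u_j)\sigma^{-j}$, we have
\begin{equation}\label{e:stack}
\prod_{j<m}\sigma^ju_j\sigma^{-j}=[\sigma,w^{-1}]\cdot\sigma^m(u_0\cdots u_{m-1})\sigma^{-m} \ .
\end{equation}
If each $u_j$ is a commutator, so is the left hand side. Thus a product of $m$ commutators of $\Mod(Z)$ has norm at most $4$.

Fix a sufficiently small absolute constant $\delta>0$. By $R_0\subset R$ we denote a subsurface of genus $\lfloor\delta h\rfloor$ with one boundary component. For a subsurface $W$, possibly disconnected, put $\kappa(W)=-\chi(W)$ and let $b(W)$ be the first Betti number. Call $W$ \emph{non-separating} if its complement is connected. Attaching a planar surface to $\partial W$ shows that $W$ has a non-separating embedding in any surface of genus at least $b(W)$ with one boundary component. Any two such embeddings differ by a homeomorphism fixing the boundary.

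\begin{lem}\label{l:free}
Let $h$ be sufficiently large, and let $H_1,\ldots,H_m\subset\Sigma$ be disjoint, pairwise non-isotopic, connected subsurfaces, each of which is non-separating.
\begin{enumerate}
\item[(a)] Suppose $b(H_i)\leq\delta h/2$ for all $i$. Then the $H_i$ can be divided into $O(1)$ groups, each contained in a non-separating subsurface $W$ with $b(W)\leq\delta h$ and $\partial W\subset\bigcup\partial H_i$.
\item[(b)] Suppose all $H_i$ lie in $R_0$, and let $\psi\colon\bigsqcup H_i\to R$ be an embedding with non-separating image. Then $\|x^{-1}\cdot\psi x\psi^{-1}\|=O(L)$ for every $x\in\prod\Mod(H_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
Form a graph with one vertex for each $H_i$, and two vertices for each component $D$ of the complement of $\bigcup H_i$. Join the two vertices of $D$ to each other, and to every $H_i$ adjacent to $D$. This graph is $2$-connected. Fix a component $D_0$, which in case (b) is the one containing $\Sigma\setminus R_0$. By~\cite{LEC} the vertices can be ordered so that those of $D_0$ come first and last, and every other vertex has both an earlier and a later neighbour.

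Let $J$ be an interval of this order not containing the first or last vertex. Remove the $H_i\in J$ from $\Sigma$, and let $W_J$ be the complement in $\Sigma$ of the component containing $D_0$. Then $W_J$ is non-separating and increases with $J$. Every vertex outside $J$ is connected to a vertex of $D_0$ by a path avoiding $J$. So $W_J$ consists of the $H_i\in J$ and of some components $D$ with both vertices in $J$. In particular, disjoint intervals give disjoint subsurfaces.

For (a), give $H_i$ the weight $b(H_i)$, and each vertex of $D$ the weight $\kappa(D)$. The total weight is $O(h)$, and $b(W_J)$ is at most the weight of $J$. Omit the first and last vertex and the $O(1)$ vertices of weight greater than $\delta h/2$. The rest can be cut into $O(1)$ intervals of weight at most $\delta h$.

For (b), start with the largest interval $J$ and bisect repeatedly, halving the number of $H_i$ in each interval. Let $V_t\subset R_0$ be the union of the $W_J$ at stage $t$. After $O(L)$ stages $V_t=\bigsqcup H_i$. Since $b(V_t)\leq\kappa(R_0)+m$ is at most an absolute multiple of $\delta h$, there are embeddings $\psi_t\colon V_t\to R$ with non-separating image. We take the first to be the inclusion and the last to be $\psi$.

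Write $V_{t+1}=V'\sqcup V''$, according to left and right halves of intervals. Every component of $V_t\setminus V'$ reaches $\partial V_t$, because each $W_J$ is non-separating. Hence $\psi_t(V')$ is non-separating, as is $\psi_{t+1}(V')$. The two embeddings of $V'$ therefore differ by an element of $\Mod(R)$, and the same holds for $V''$. By~\eqref{e:comm}, the distance from $\psi_tx\psi_t^{-1}$ to $\psi_{t+1}x\psi_{t+1}^{-1}$ is at most $4$.
\end{proof}

\begin{lem}\label{l:twist}
Every simple multitwist $t$ on $\Sigma$ has $\|t\|=O(L)$. Consequently
\begin{equation}\label{e:loop}
\|f\|=O\big((d(\mu,f\mu)+1)L^8\big)
\end{equation}
for every $f\in\Mod(\Sigma)$ and every marking $\mu$.
\end{lem}

\begin{proof}
In each genus there are finitely many conjugacy classes of simple multitwists, so we may assume that $h$ is large. Suppose first that each curve is non-separating. By Lemma~\ref{l:free}(a), applied to annuli, we may assume that they all lie in some $R_0$. By part (b) we can move them, at cost $O(L)$, to non-separating curves in disjoint subsurfaces of $R$ of genus $3$ with one boundary component. Mapping class groups of genus $3$ are perfect. So the new multitwist is a product of $O(1)$ commutators of $\Mod(R)$, and~\eqref{e:comm} applies.

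A separating curve has a side of genus $\gamma\leq h/2$, and these sides are nested or disjoint. For $\gamma=1$, and for $\gamma=2$, they are disjoint, and we rewrite the twists as $O(1)$ simple multitwists along non-separating curves. Divide the remaining curves into $O(L)$ classes according to $\lfloor\log_2\gamma\rfloor$ and to $\gamma$ modulo $3$. Within a class no side contains two disjoint ones. So just inside each curve there is a subsurface of genus $3$ with at most two boundary components, and these have disjoint interiors. The outermost sides can be collected into at most three groups of total genus at most $h/2$. Each group lies in some $R$, and contributes $O(1)$ commutators of $\Mod(R)$.

The estimate~\eqref{e:loop} now follows from Lemma~\ref{l:loop}.
\end{proof}

In the last lemma a different conjugation is applied to each factor of a product. The cost depends neither on the factors nor on their number.

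\begin{lem}\label{l:move}
Let $P_1,\ldots,P_m\subset\Sigma$ be disjoint, pairwise non-isotopic, connected subsurfaces. Let $\varphi_i$ be homeomorphisms of $\Sigma$ such that the $P_i'=\varphi_i(P_i)$ are also disjoint and pairwise non-isotopic. Assume that all $\partial P_i$ and $\partial P_i'$ consist of pants curves of a marking $\mu$. When $P_i$ is not an annulus, assume that $\varphi_i(\mu|P_i)$ is at distance $O(1)$ from $\mu|P_i'$, up to twisting about the boundary. Then for all $x_i\in\Mod(P_i)$
$$
\Big\|\Big(\prod_i x_i\Big)^{-1}\prod_i\varphi_ix_i\varphi_i^{-1}\Big\|=O(L^9) \ .
$$
\end{lem}

\begin{proof}
If $P_1=\Sigma$ this follows from~\eqref{e:loop}, so we exclude that case. We are free to partition the set of indices and add the estimates for the parts.

For $P=P_i$, let $E(P)$ be a complementary component with maximal $\kappa$, and call $\hat P=\Sigma\setminus E(P)$ the \emph{hull} of $P$. Let $I(P)$ be a component with maximal $\kappa$ among the others, or empty if there are no others. Put $P^*=\hat P\setminus I(P)$. For $P_i'$ we use the images of these choices under $\varphi_i$.

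Suppose $P_j$ lies in a complementary component $D\neq E(P_i)$ of $P_i$. The component of $\Sigma\setminus P_j$ containing $P_i$ has larger $\kappa$ than the others, which lie in $D$; a tie would make $P_i$ and $P_j$ isotopic annuli. So $\hat P_j\subset D$. It follows that the hulls are nested or disjoint.

Divide the indices into $O(L)$ \emph{classes}, given by $s\leq\kappa(\hat P_i)<2s$ for a power $s$ of two, with an extra class $s=0$ for non-separating annuli. No hull contains two disjoint hulls of its own class. So in either family a class splits into \emph{chains} with disjoint hulls, where a chain is a sequence in which the hull of each member lies in $I(P)$ for the next member $P$. The quantity $\kappa(\hat P)+\kappa(I(P))$ increases strictly along a chain.

We shall use the following fact, both in $\Sigma$ and in surfaces with one boundary component.
\begin{itemize}
\item[($\star\star$)] Suppose that homeomorphisms $\theta_j$ carry the members $Q_j$ of a chain to the members of a chain, respecting the order and the components $E$ and $I$. Then a single homeomorphism agrees with $\theta_j$ on $Q_j$ for all even $j$, and another does so for all odd $j$.
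\end{itemize}
To see this, use $\theta_j$ on $Q_j^*$ for all $j$ of the given parity. Use the first of these maps on $I(Q_j)$, and the last on $E(Q_j)$. It remains to extend over the regions $E(Q_{j-1})\cap I(Q_{j+1})$. Each component of such a region is adjacent to both $Q_{j-1}$ and $Q_{j+1}$, and so contains $Q_j$. Hence the region is connected. The same is true of the target region, which has the same Euler characteristic. So the given map of the boundaries extends.

Call a class \emph{large} if one of its hulls has $b>\delta h/2$. If $h$ is too small for Lemma~\ref{l:free}, call all classes large. There are $O(1)$ large classes, each with $O(1)$ chains in either family. Partition their indices according to the chains containing $P_i$ and $P_i'$, and then by parity. On each part ($\star\star$) lets us replace all $\varphi_i$ by a single $\varphi$. By ($\star$) and the assumption on $\mu$, we can compose $\varphi$ with a class supported outside the $P_i'$ of this part, including twists about their boundaries, to achieve $d(\mu,\varphi\mu)=O(L)$. By~\eqref{e:loop} this part costs at most $2\|\varphi\|=O(L^9)$.

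For the other classes, apply Lemma~\ref{l:free}(a) to the maximal hulls in both families. After a partition into $O(1)$ parts, all $\hat P_i$ lie in one subsurface $W$ and all $\hat P_i'$ in one subsurface $W'$ as in that lemma. Choose $R_0\supset W$. By ($\star$), applied to $\Sigma\setminus W$, we can arrange that $\partial R_0$ is a pants curve of a marking $\nu$ with $d(\mu,\nu)=O(L)$. Choose $R_0'\supset W'$ and $\nu'$ in the same way. By ($\star$) again, there is a homeomorphism $\varphi$ with $\varphi(R_0')=R_0$ and $d(\varphi\nu',\nu)=O(L)$. Then $\|\varphi\|=O(L^9)$. Replacing $\varphi_i$ by $\varphi\varphi_i$, we may therefore assume that the hulls of both families lie in $R_0$. We show that the cost is now $O(L^3)$.

Restrict to one class $s$, and to those indices for which $r\leq b(P_i^*)<2r$ for one power $r$ of two. There are $O(L^2)$ pairs $(s,r)$, so we need the bound $O(L)$. Let $\gamma_i$ be the genus of $I(P_i)$, and $q_i=\lfloor\gamma_i/r\rfloor$. For fixed $q_i$, the quantity $\kappa(\hat P_i)+\kappa(I(P_i))$ lies in an interval of length $O(r)$. Along a chain it increases in steps of at least $\max(1,2r-2)$. After a further partition into $O(1)$ parts, we may thus assume that the $q_i$ are congruent modulo $3$, and are distinct along each chain of either family.

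Let $n$ be the larger of the numbers of chains in the two families. Then $n(s+1)$ is at most an absolute multiple of $\delta h$. Let $Z$ be a surface of genus $10(s+1)$ with one boundary component. As $\delta$ is small, we can place $Z$ in $R$ and find $\sigma\in\Mod(R)$ so that $Z,\sigma Z,\ldots,\sigma^nZ$ are disjoint. Choose nested subsurfaces $Z_q\subset Z$ of genus $qr$ with one boundary component, with $Z_0$ empty, and put $N_q=Z_{q+3}\setminus Z_q$.

There is a non-separating embedding $\psi_i\colon\hat P_i\to Z$ which takes $P_i^*$ into $N_{q_i}$, and for which the image of $I(P_i)$ contains $Z_{q_i}$. Indeed, attach to $P_i^*$ a connected surface of genus $\gamma_i-q_ir$ along $\partial I(P_i)$, if this is non-empty, and a planar one along $\partial\hat P_i$. The result has genus less than $3r$, and we obtain $N_{q_i}$ by adding handles to the second surface. Put $y_i=\psi_ix_i\psi_i^{-1}$.

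Number the chains of the first family by $j<n$, and let $P_i$ belong to chain $j(i)$. By Lemma~\ref{l:free}(b) we can move the outermost hull of chain $j$ to a non-separating subsurface of $\sigma^jZ$, for all $j$ at once, at cost $O(L)$. The images of the members of this chain under $\sigma^j\psi_i$ form a chain in the same order. Applying ($\star\star$) in all $\sigma^jZ$ simultaneously, and using~\eqref{e:comm}, we find that $\prod x_i$ is within $O(L)$ of
$$
\prod_i\sigma^{j(i)}y_i\sigma^{-j(i)} \ .
$$
By~\eqref{e:stack} this is within $2$ of $\sigma^nv\sigma^{-n}$, where $v$ is the product of the $y_i$ in some order. The same argument with the embeddings $\psi_i\varphi_i^{-1}$ shows that $\prod\varphi_ix_i\varphi_i^{-1}$ is within $O(L)$ of $\sigma^nv'\sigma^{-n}$, where $v'$ is the product of the same $y_i$ in another order.

At most $n$ of the $y_i$ have a given value $q_i=q$. Reordering them changes their product by at most $n$ commutators of $\Mod(N_q)$. The different $N_q$ that occur have disjoint interiors, so $v^{-1}v'$ is a product of $n$ commutators of $\Mod(Z)$. Hence $\|v^{-1}v'\|\leq 4$.
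\end{proof}

\begin{proof}[The proof of Theorem~\ref{t:main}]
A homogeneous quasi-homomorphism vanishes on torsion elements, so (2) implies (1). Condition (1) passes to powers. It is therefore enough to deduce from (1) that $\|g\|=O(L^9)$. We write $\mu\approx\mu'$ for $d(\mu,\mu')=O(L)$.

Decompose $\Sigma$ into annuli around the canonical reducing curves of $g$ and the complementary pieces. Represent $g$ by a homeomorphism permuting them, whose first return map on each piece has finite order or is pseudo-Anosov. In the second case we regard the piece as a singular flat surface blown up at its punctures, and the return map as affine.

Choose one member $Y$ of each orbit of pieces or annuli, and let $\rho_Y$ be its return map. We shall find a marking or spanning arc $\mu_Y$ of $Y$, and an element $u_Y\in\Mod(Y)$, such that
\begin{equation}\label{e:goal}
\rho_Y\mu_Y\approx u_Y\mu_Y \ \text{ for all } Y, \qquad\text{and}\qquad \|u\|=O(L^9) \ \text{ for } u=\prod_Yu_Y \ .
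\end{equation}
This suffices. Transport $\mu_Y$ by $g$ to the other members of the orbit, and glue to obtain a marking $\mu$. Then $g\mu$ and $u\mu$ are glued from the same data, except that one uses $\rho_Y\mu_Y$ and the other $u_Y\mu_Y$. So $g\mu\approx u\mu$, and $\|u^{-1}g\|=O(L^9)$ by~\eqref{e:loop}.

If $Y$ is a piece and $\rho_Y$ has finite order, take $u_Y=1$ and choose $\mu_Y$ by Lemma~\ref{l:per}.

If $Y$ is an annulus, let $\mu_Y$ be any spanning arc. The limit $\tau_Y=\lim\tw(\mu_Y,\rho_Y^k\mu_Y)/k$ differs from $\tw(\mu_Y,\rho_Y\mu_Y)$ by $O(1)$. In the decomposition of a power $g^N$ into pure components, the exponents of the Dehn twists in the orbit of $Y$ add up to $N\tau_Y$. Let $Y_1,\ldots,Y_r$ be the chosen annuli of one topological type. By Theorem~\ref{t:BBF} we have $\sum\tau_{Y_i}=0$. Put $n_i=\lfloor\tau_{Y_1}+\cdots+\tau_{Y_i}\rfloor$, so that $n_0=n_r=0$. With $t_i$ the Dehn twist in $Y_i$, put $u_{Y_i}=t_i^{n_i-n_{i-1}}$. The first condition in~\eqref{e:goal} holds, and
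$$
\prod_iu_{Y_i}=\Big(\prod_{i<r}t_i^{n_i}\Big)\Big(\prod_{i<r}t_{i+1}^{n_i}\Big)^{-1} \ .
$$
One application of Lemma~\ref{l:move}, to all topological types together, bounds the contribution of the annuli to $\|u\|$ by $O(L^9)$.

It remains to treat the pseudo-Anosov pieces. Call a map between two of them \emph{admissible} if it is affine, respects the unordered pair of invariant foliations, and extends to a homeomorphism of $\Sigma$. The admissible self-maps of $Y$ form a group $G_Y$ containing $\rho_Y$. On the subgroup preserving each foliation, the logarithm of the stretch factor along the first foliation is a homomorphism $\ell$ to $\R$. Its kernel consists of isometries, and so is finite.

Suppose some $a\in G_Y$ interchanges the two foliations. Then so does $a'=a^{-1}\rho_Y$. Both maps have finite order, as their squares lie in the kernel of $\ell$. Let $\nu$ and $\mu_Y$ be the markings given by Lemma~\ref{l:per} for $a$ and $a'$ respectively. By ($\star$) choose $x\in\Mod(Y)$ with $x\nu\approx\mu_Y$. Then
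$$
\rho_Y\mu_Y\approx a\mu_Y\approx ax\nu=(axa^{-1})a\nu\approx(axa^{-1})\nu\approx(axa^{-1})x^{-1}\mu_Y \ .
$$
We put $u_Y=(axa^{-1})x^{-1}$. Lemma~\ref{l:move}, with a marking glued from the markings $\nu$, bounds the total contribution of these pieces by $O(L^9)$.

Group the remaining pseudo-Anosov pieces into families, two pieces being in the same family if there is an admissible map between them. Let $Y_1,\ldots,Y_r$ be the chosen pieces in one family. Choose admissible maps $j_i\colon Y_1\to Y_i$, and put $e_i=j_i^{-1}\rho_{Y_i}j_i\in G_{Y_1}$.

A conjugacy between pseudo-Anosov classes is realized by an affine map. So the pure components of $g^N$ supported in this family are chiral, and form a union of equivalence classes. Transporting a component $g_k$ to $Y_1$ gives it a well-defined value $\ell(g_k)$. If the $g_k^{m_k}$ are conjugate, then $m_k\ell(g_k)$ is independent of $k$. By Theorem~\ref{t:BBF}, the values $\ell(g_k)$ therefore add up to zero. The orbit of $Y_i$ contributes $N\ell(e_i)$ to this sum, so $\sum\ell(e_i)=0$.

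Put $p_0=1$ and $p_i=e_i\cdots e_1$. Then $p_r$ has finite order, and Lemma~\ref{l:per} gives a marking $\nu$ of $Y_1$ with $p_r\nu\approx\nu$. By ($\star$) choose $x_i\in\Mod(Y_1)$ with $x_i\nu\approx p_i\nu$, taking $x_0=x_r=1$. Define
$$
\mu_{Y_i}=j_ip_{i-1}\nu \qquad\text{and}\qquad u_{Y_i}=j_ix_ix_{i-1}^{-1}j_i^{-1} \ .
$$
Then $\rho_{Y_i}\mu_{Y_i}=j_ip_i\nu\approx j_ix_i\nu\approx u_{Y_i}\mu_{Y_i}$, and
$$
\prod_iu_{Y_i}=\Big(\prod_{i<r}j_ix_ij_i^{-1}\Big)\Big(\prod_{i<r}j_{i+1}x_ij_{i+1}^{-1}\Big)^{-1} \ .
$$
Apply Lemma~\ref{l:move} to all families together, with $\varphi_i$ extending $j_{i+1}j_i^{-1}$ and with a marking glued from the $j_i\nu$. This bounds the last contribution by $O(L^9)$. Thus~\eqref{e:goal} holds, and the theorem follows.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{t:sharp}]
We realize $\Sigma$ as the boundary of a regular neighbourhood of a symmetric graph in $\R^3$ with $n$ edges. If $h\geq 4$ is even, take a planar rose with $n=h$ petals. Otherwise take two poles joined by $n=h+1$ meridians. Thus $n=3$ for $h=2$, and $n\geq 4$ is even for $h\geq 3$. For $i\in\Z/n$ let $c_i$ be the curve encircling the $i$th edge, and $t_i$ its Dehn twist. There is a rotation $r$ of order $n$ with $r(c_i)=c_{i+1}$, and a half-turn $\alpha$ with $\alpha(c_i)=c_{1-i}$. They generate a dihedral group. For even $n$ put $\beta=r^{n/2}$.

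Let $g=\prod t_i^{p_i}$, with exponents chosen as follows. For $n=3$ take $(p_0,p_1,p_2)=(1,2,-3)$. For even $n$, assign $1,2,3,-6$ to the orbit $0,1,n/2,n/2+1$ of the four-group $\langle\alpha,\beta\rangle$. The other orbits have two or four elements. Give them pairwise distinct exponents of absolute value greater than $6$, with sum zero on each orbit. Conjugate multitwists have the same exponents. Since $1$ occurs among the $p_i$ and $-1$ does not, $g^k$ is not conjugate to $g^{-k}$ for $k\neq 0$.

With $x=\prod_{i=0}^{n-1}t_i^{k(p_0+\cdots+p_i)}$ we have
$$
g^k=[x,r]=xrx^{-1}\cdot r^{-1} \ .
$$
This is one commutator and a product of two torsion elements. It is also a product of four involutions, because $r$ is a product of two. For even $n$ the exponent vector lies in $(1-\alpha)\Z^n+(1-\beta)\Z^n$, since it has sum zero on each orbit. So there are multitwists $y$ and $z$ with
$$
g^k=[y,\alpha][\beta,z]=y\alpha y^{-1}\cdot\alpha\beta\cdot z\beta z^{-1} \ ,
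$$
a product of three involutions.

To see that $g$ is primitive, suppose $g=f^m$ with $m\geq 2$. Then $f$ preserves each $c_i$, as the exponents are distinct, and $f^2$ preserves their sides. The complementary components are planar, and pure mapping class groups of punctured spheres are torsion-free. So $f^2$ is a multitwist along the $c_i$, and $p_0=1$ forces $m=2$. Now $f$ acts trivially on the Lagrangian subspace of $H_1(\Sigma;\Z/2)$ spanned by the $c_i$, and hence on the quotient by this subspace. It follows that $g=f^2$ acts trivially on $H_1(\Sigma;\Z/2)$. But $g$ adds $[c_0]\neq 0$ to a class which meets $c_0$ and $c_1$ once and misses the other $c_i$. This is a contradiction.

Finally, let $g$ be any element no non-trivial power of which is conjugate to its inverse. Then $g$ is not a torsion element, and is not a product of two involutions. For $h=2$, consider the action on the six Weierstrass points. The hyperelliptic involution is central and acts trivially. Any other involution generates a four-group with it, and so fixes no Weierstrass point, point stabilizers being cyclic. It therefore acts as an odd permutation. If $g^2$ were a product of at most three involutions, an even number of them would be non-central. Then $g^2$ would be a product of two elements of order at most two, and so conjugate to its inverse. Hence four involutions are needed.
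\end{proof}

\begin{rem}
For $h\geq 3$, Lemma~\ref{l:per} and~\eqref{e:loop} show that every element of finite order is a product of $O((\log h)^8)$ involutions, and of as many commutators. This bounds the constant considered by Korkmaz~\cite{Kor}. It follows that on the whole mapping class group the torsion length and the involution length agree up to a factor $O((\log h)^8)$.
\end{rem}

\begin{rem}
Theorem~\ref{t:main} gives a test for detectability which involves no limit. If a single power of $g$ has torsion length greater than $C(\log h)^9$, then some homogeneous quasi-homomorphism is non-zero on $g$. For $h\geq 3$ the same holds for the commutator length.
\end{rem}

\begin{rem}
We do not expect the exponent $9$ to be optimal. The only lower bounds we have are the constants in Theorem~\ref{t:sharp}, so it remains open whether Theorem~\ref{t:main} holds with a bound independent of the genus.
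\end{rem}

\end{document}
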